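\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\let\subset\subseteq
\newcommand{\eps}{\varepsilon}

\title[A short proof for the graph sharing game]{Graph sharing game on graphs with a forbidden subdivision: a short proof and a polynomial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{graph sharing game}, two players take turns collecting the vertices of a weighted connected graph, and the collected part has to stay connected.
Gągol, Micek, and Walczak proved that the first player can get a fraction $c_n>0$ of the total weight on every graph of odd order with no subdivision of $K_n$.
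We give a short proof of their theorem, whose only outside ingredient is Mader's theorem that large minimum degree forces a subdivision of $K_n$.
With the known quadratic bound in Mader's theorem, the proof gives $c_n=\Omega(n^{-14})$, where the original one gave an exponentially small constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph whose vertices carry non-negative weights, summing to $w(G)$.
In the \emph{graph sharing game} on $G$, Alice and Bob move alternately, Alice first, and a move consists in taking a vertex that has not been taken yet.
The first vertex is arbitrary, and each later one must have a neighbor already taken by either player.
When no vertices remain, each player scores the weight of his or her own vertices.

On a cycle, this is Winkler's pizza game, in which the best fraction that Alice can always guarantee is $4/9$ \cite{CKM+10,KMU11}.
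The game on general graphs is due to Cibulka, Kynčl, Mészáros, Stolař, and Valtr \cite{CKM+13} and to Micek and Walczak \cite{MiW12}.
The latter showed that Alice gets $1/4$ of any tree of odd order.
They also showed that her share can be arbitrarily small on trees of even order, and on graphs of odd order containing subdivisions of large cliques.
Gągol, Micek, and Walczak \cite{GMW17} proved that there are no other obstacles.
The purpose of this paper is to give a short proof of their theorem.

\begin{theorem}
\label{thm:game}
For each\/ $n\geq 1$ there is\/ $c_n\in(0,1]$ with the following property.
On every weighted connected graph\/ $G$ of odd order containing no subdivision of\/ $K_n$, Alice can guarantee a score of at least\/ $c_nw(G)$.
Moreover, one can take\/ $c_n=\Omega(n^{-14})$.
\end{theorem}

The bound obtained in \cite{GMW17} is $\Omega(2^{-p(n)})$ with $p$ a polynomial.
Its authors expected an inverse polynomial bound to hold, and Theorem \ref{thm:game} confirms this.
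On the way we also reprove their structural theorem \cite[Corollary 4.8]{GMW17}, with $\Omega(n^{-2})$ in place of $\Omega(2^{-\binom n2}n^{-1})$.

\begin{theorem}
\label{thm:struct}
There are positive constants\/ $b_n=\Omega(n^{-2})$ such that every weighted connected graph\/ $G$ containing no subdivision of\/ $K_n$ has one of the following:
\begin{enumerate}
\item a partition of\/ $V(G)$ into a connected set and two sets of weight at least\/ $b_nw(G)$ each, with no edge between these two;
\item a cyclically ordered set\/ $R\subset V(G)$ of weight at least\/ $b_nw(G)$ such that two vertices of\/ $R$ are joined by a path with no inner vertex in\/ $R$ exactly when they are consecutive.
\end{enumerate}
\end{theorem}

We keep the outline of \cite{GMW17}: prove Theorem \ref{thm:struct}, use it when the vertices of positive weight are far apart, and then pass to arbitrary weights.
The original proof has three long steps, and we replace each of them.
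\begin{itemize}
\item Hamiltonian graphs are treated in \cite[Lemmas 4.1--4.3]{GMW17} by orienting and redirecting chords, applying Menger's theorem, and then two-coloring a partition into blocks.
We borrow the two-coloring, but we limit the weight of the blocks and let a vertex have both colors.
The other steps then become unnecessary (Lemma \ref{lem:hamil}).
\item The forbidden subdivision is used in \cite[Lemma 4.7]{GMW17} through an induction that builds it edge by edge, which causes the exponential loss.
We use one proper coloring of an auxiliary graph instead (Lemma \ref{lem:nbhd}).
\item Arbitrary weights are handled in \cite[Lemmas 5.5 and 5.6]{GMW17} by the Rödl--Thomas theorem on arrangeability and an exchange argument on an extremal order of play.
We need neither, because our strategy reacts to Bob's moves and fixes no order in advance (Lemma \ref{lem:greedy}).
\end{itemize}
The remaining lemmas are variants of known ones.
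They are credited where they appear and proved in full.

Section \ref{sec:background} collects definitions and the facts we need about subdivisions.
Theorem \ref{thm:struct} is proved in Section \ref{sec:structure}, and Theorem \ref{thm:game} in Section \ref{sec:strategies}.

\section{Background}
\label{sec:background}

\subsection{Terminology and notation}

Graphs are finite and simple.
For a set $S$ of vertices of a weighted graph $G$, we write $w(S)$ for its weight, $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $N[S]$ for $S\cup N(S)$.
We call $S$ \emph{connected} if it is non-empty and the induced subgraph $G[S]$ is connected.
Components are identified with their vertex sets.

As in \cite{GMW17}, the \emph{reduction} $G\{S\}$ is the graph on $S$, weighted as in $G$, in which two vertices are adjacent when some path of $G$ joins them and has no inner vertex in $S$.
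The neighborhood of any component of $G\setminus S$ is a clique in $G\{S\}$, and $G\{S\}\{R\}=G\{R\}$ for $R\subset S$.
We count $K_1$ and $K_2$ as cycles.

We name the two structures of Theorem \ref{thm:struct} as follows.
\begin{itemize}
\item A \emph{split} is a partition $(T,A,B)$ of $V(G)$ such that $T$ is connected and no edge joins $A$ to $B$.
The sets $A$ and $B$ may be empty.
The \emph{weight} of the split is $\min\{w(A),w(B)\}$.
\item A \emph{ring} is a set $R\subset V(G)$ such that $G\{R\}$ is a cycle.
\end{itemize}
A single vertex forms a ring, and so does every non-empty subset of a ring.

\subsection{Subdivisions and star contractions}

The following theorem is the only result that we use without proof.
It is due to Mader \cite{Mad67}, and the quadratic bound is due to Bollobás and Thomason \cite{BoT98} and to Komlós and Szemerédi \cite{KoS96}.

\begin{theorem}
\label{thm:mader}
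There are positive integers\/ $d_n=O(n^2)$ such that every non-empty graph of minimum degree at least\/ $d_n$ contains a subdivision of\/ $K_n$.
\end{theorem}

Let $G$ have no subdivision of $K_n$.
Repeatedly removing a vertex of degree less than $d_n$ shows that $G$ is $d_n$-colorable and has an orientation with all out-degrees less than $d_n$.
In particular, any $m$ vertices of $G$ span at most $d_nm$ edges.

A \emph{star} is a set of vertices one of which, the \emph{center}, is adjacent to all the others.
A \emph{star contraction} of $G$ is obtained by contracting each of some pairwise disjoint stars to a vertex.
We regard the untouched vertices as one-element stars.
The next lemma is a result of Nešetřil and Ossona de Mendez; see \cite[Theorem 2.2]{GMW17}.

\begin{lemma}
\label{lem:stars}
If\/ $G$ has no subdivision of\/ $K_n$, then no star contraction of\/ $G$ has a subdivision of\/ $K_{2n^2}$.
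\end{lemma}

\begin{proof}
Let $K$ be such a subdivision, and represent each edge of $K$ by an edge of $G$ between the two stars.
Select branch vertices $S_1,\ldots,S_n$ of $K$.
For $i=1,\ldots,n$ in turn, consider the subdivided edges from $S_i$ to the branch vertices not selected so far.
There are at least $n^2$ of them, so some $n-1$ leave the star $S_i$ either all at the same vertex or all at different vertices.
Keep these $n-1$ paths, select their other ends, and name them $S_{ij}$ for $j\in\{1,\ldots,n\}\setminus\{i\}$.

Adding the subdivided edges from $S_{ij}$ to $S_{ji}$ gives a subdivision of $K_n$, which lifts to $G$.
Indeed, as the $i$th branch vertex take the common exit vertex of $S_i$ in the first case and the center of $S_i$ in the second, and cross every other star by a path inside it.
This is a contradiction.
\end{proof}

\section{Structure of weighted connected graphs}
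\label{sec:structure}

We prove Theorem \ref{thm:struct} by showing that a graph whose splits and rings are light is itself light.
Splits are used only through the following observation.

\begin{observation}
\label{obs:group}
Suppose that all splits of\/ $G$ have weight at most\/ $\eps$.
Let\/ $T$ be connected, let\/ $X\subset V(G)\setminus T$, and let\/ $\mu\geq 0$.
If\/ $w(X\cap C)\leq\mu$ for every component\/ $C$ of\/ $G\setminus T$, then\/ $w(X)\leq 2\eps+\mu$.
\end{observation}

\begin{proof}
We may assume $w(X)>\eps$.
Put components of $G\setminus T$ into a set $A$, one at a time, until $w(X\cap A)>\eps$.
Then $w(X\cap A)\leq\eps+\mu$.
The union $B$ of the other components has weight at most $\eps$, because $(T,A,B)$ is a split.
\end{proof}

\subsection{Hamiltonian graphs}

\begin{lemma}
\label{lem:hamil}
Let\/ $G$ be a weighted graph with a Hamiltonian cycle.
If all splits, all rings, and all neighborhoods of connected sets have weight at most\/ $\eps$, then\/ $w(G)\leq 32\eps$.
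\end{lemma}

\begin{proof}
Order the vertices linearly along the cycle, starting anywhere, and use interval notation for this order.
Call a vertex $v$ \emph{skipped} if there is an edge $xy$ with
\begin{equation}
\label{eq:skip}
x<v<y\qquad\text{and}\qquad w((v,y))\leq\eps.
\end{equation}
We claim that the skipped vertices have total weight at most $8\eps$.

We paint the vertices in increasing order, each one red, blue, or both.
Throughout, the red vertices will form a connected set, so will the blue ones, and the first unpainted vertex will have a neighbor in each of these sets.
Begin by giving the first vertex both colors.
Then repeat the following, where $v$ is the first unpainted vertex.
\begin{itemize}
\item If $v$ is not skipped, give it both colors.
\item If $v$ is skipped, take an edge $xy$ satisfying \eqref{eq:skip} with $y$ least possible.
Paint $[v,y)$ blue if $x$ is red, and paint it red otherwise.
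Call $[v,y)$ a \emph{block}, with \emph{head} $v$ and \emph{tail} $(v,y)$.
\end{itemize}
Both steps preserve the invariant.
In the second one, $y$ sees one color on $x$ and the other on its predecessor.

Every tail has weight at most $\eps$.
By the minimality of $y$, no vertex of a tail has a neighbor before the head of its block, so no edge joins two different tails.
The complement of the red set is the union of the blue blocks.
Their heads lie in the neighborhood of the red set, so they weigh at most $\eps$ in total.
The red set together with these heads is connected, so the blue tails weigh at most $3\eps$ by Observation \ref{obs:group}.
Thus the blue blocks weigh at most $4\eps$, and likewise the red blocks.
Every skipped vertex lies in a block, and the claim follows.

The claim applies to the reversed order as well.
Hence the set $W$ of vertices skipped in neither order, which includes the first vertex, satisfies $w(V(G)\setminus W)\leq 16\eps$.
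Cut $W$ between consecutive elements $u<v$ whenever $w((u,v))>\eps$.
There are at most $15$ cuts, so $W$ falls into at most $16$ pieces.
It remains to show that each piece $R=\{r_1<\cdots<r_m\}$ is a ring, as then $w(W)\leq 16\eps$.

Let $1\leq i<m$.
Since $w((r_i,r_{i+1}))\leq\eps$ and $r_i$ is not skipped, no vertex of $(r_i,r_{i+1}]$ has a neighbor before $r_i$.
Symmetrically, no vertex of $[r_i,r_{i+1})$ has a neighbor after $r_{i+1}$.
Consequently, for $1<i<m$, the only possible neighbors of $r_i$ in $G\{R\}$ are $r_{i-1}$ and $r_{i+1}$.
The Hamiltonian cycle shows that $G\{R\}$ contains the cycle $r_1\ldots r_m$, so $G\{R\}$ is that cycle.
\end{proof}

\subsection{General graphs}

Like \cite{GMW17}, we pass to Hamiltonian graphs by a form of Kao's cycle separator theorem \cite{Kao88}.
The proof below is the standard argument for finding a path or a cycle that meets all members of a bramble.

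\begin{lemma}
\label{lem:path}
Every weighted connected graph\/ $G$ has a connected set\/ $P$ such that\/ $G\{P\}$ has a Hamiltonian cycle and no component of\/ $G\setminus P$ weighs more than\/ $\frac12w(G)$.
\end{lemma}

\begin{proof}
Call a set \emph{heavy} if it weighs more than $\frac12w(G)$.
Any two heavy sets intersect.
Grow a path from any vertex as follows: while its removal leaves a heavy component $C$, extend it by a neighbor $v\in C$ of its last vertex.
This is possible at the first step because $G$ is connected.
It stays possible because the next heavy component, if any, is a component of $G[C]\setminus\{v\}$ and so contains a neighbor of $v$.
Hence some path leaves no heavy component.

Let $P$ be the vertex set of a shortest such path.
If $|P|=1$, we are done, so let $a\neq b$ be its ends.
Removing only $P\setminus\{a\}$ leaves a heavy component, which must contain $a$.
Likewise, removing $P\setminus\{b\}$ leaves one containing $b$.
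The union of these two components is connected and meets $P$ only in $a$ and $b$.
Thus $ab$ is an edge of $G\{P\}$, and it closes the path to a Hamiltonian cycle.
\end{proof}

\subsection{Graphs with a forbidden subdivision}

\begin{lemma}
\label{lem:nbhd}
Let\/ $G$ be a weighted graph with no subdivision of\/ $K_n$, in which all splits and all vertices have weight at most\/ $\delta$.
Then\/ $w(N(T))\leq 3d_n\delta$ for every connected set\/ $T$.
\end{lemma}

\begin{proof}
Form a graph $F$ from $G[N(T)]$ as follows: for each component $C$ of $G\setminus N[T]$ with $|N(C)|\geq 2$, choose two vertices of $N(C)$ and make them adjacent.
The new edges can be routed through distinct components, so $G$ contains a subdivision of $F$.
Hence $F$ has no subdivision of $K_n$ and is $d_n$-colorable.
It suffices to show $w(X)\leq 3\delta$ for each color class $X$.

Let $T'$ consist of $N[T]\setminus X$ and all components of $G\setminus N[T]$ with a neighbor in $N(T)\setminus X$.
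This set is connected.
Any other component $C$ of $G\setminus N[T]$ has $N(C)\subset X$, and hence $|N(C)|\leq 1$, because $X$ is independent in $F$.
As $X$ is also independent in $G$, each component of $G\setminus T'$ contains at most one vertex of $X$.
Observation \ref{obs:group} gives $w(X)\leq 3\delta$.
\end{proof}

\begin{corollary}[Theorem \ref{thm:struct} with an explicit constant]
\label{cor:struct}
Every weighted connected graph\/ $G$ with no subdivision of\/ $K_n$ has a split or a ring of weight at least\/ $w(G)/(204d_n)$.
\end{corollary}

\begin{proof}
Let $\delta$ be the greatest weight of a split or a ring, and let $\eps=3d_n\delta$.
Single vertices are rings, so Lemma \ref{lem:nbhd} applies.
Thus all splits, rings, and neighborhoods of connected sets in $G$ weigh at most $\eps$.

Take $P$ from Lemma \ref{lem:path}.
We check that the same three bounds hold in $G\{P\}$.
A ring of $G\{P\}$ is a ring of $G$.
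Given a connected set $T$ of $G\{P\}$, add to it all components of $G\setminus P$ with a neighbor in $T$.
The resulting set $T'$ is connected in $G$, and its neighborhood contains that of $T$ in $G\{P\}$.
If $(T,A,B)$ is a split of $G\{P\}$, then no component of $G\setminus P$ has neighbors in both $A$ and $B$.
So the components outside $T'$ can be distributed between $A$ and $B$ to give a split $(T',A',B')$ of $G$ of no smaller weight.

Now Lemma \ref{lem:hamil} gives $w(P)\leq 32\eps$, and Observation \ref{obs:group} gives $w(V(G)\setminus P)\leq 2\eps+\frac12w(G)$.
Therefore $w(G)\leq 68\eps=204d_n\delta$.
\end{proof}

\section{Strategies}
\label{sec:strategies}

Throughout this section, $G$ is a weighted connected graph with no subdivision of $K_n$, and its vertex set $V$ has odd size.
Let $\alpha$ be the greatest score that Alice can guarantee on $G$, and put
\[
d=d_n,\qquad D=d_{2n^2}.
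\]
A vertex is \emph{available} if it can be taken in the next move.
Following \cite{GMW17}, we call $X\subset V$ \emph{sparse} if the sets $N[x]$ for $x\in X$ are pairwise disjoint.

\subsection{Strategies for sparse weights}

In the next two lemmas, we assume that all the weight lies on a sparse set $X$.
Let $H$ be the star contraction of $G$ in which each $N[x]$ with $x\in X$ becomes a vertex of weight $w(x)$.
Note that a move makes at most one new vertex of $X$ available, and a move in $X$ makes none.

The first lemma combines the opening from \cite[Lemma 5.2]{GMW17} with a two-part version of \cite[Lemma 3.1]{MiW12}.

\begin{lemma}
\label{lem:split}
Alice can guarantee half of the weight of any split of\/ $H$.
\end{lemma}

\begin{proof}
The split corresponds to a split $(T,A,B)$ of $G$ of the same weight, in which $T$ has no neighbor in $X\setminus T$.
Alice starts in $T$.
As long as $T$ is not exhausted, she takes an available vertex of $X\setminus T$ if there is one, and otherwise an available vertex of $T$, which exists because $T$ is connected.
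None of these moves leaves a vertex of $X\setminus T$ available to Bob.
So all the weight taken from $A\cup B$ in this phase goes to Alice, and if the game ends here, we are done.

Otherwise, consider her first turn with $T$ exhausted, and let $A'$ and $B'$ be the untaken parts of $A$ and $B$.
It suffices for her to get half of the weight of $A'$ or half of the weight of $B'$.
Since $|V|$ is odd, we may assume that $|A'|$ is odd and $|B'|$ is even.
Moves in one part do not affect availability in the other, and each part has an available vertex until it is exhausted.
So each part is a game of its own, in which the first or the second player can secure half of the weight.
Alice will open in one part and then always answer, optimally, in the part where Bob has just moved.

If the first player can secure half of $A'$ or the second player can secure half of $B'$, she opens in $A'$.
By parity she always has an answer, so she plays all of $A'$ as the first player and all of $B'$ as the second.
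Otherwise, the second player can secure more than half of $A'$ and the first player more than half of $B'$.
Then she opens in $B'$.
She has an answer until one of the parts is exhausted, and at that moment she owns more than half of its weight.
\end{proof}

The second lemma is the parity argument of \cite[Lemma 5.3]{GMW17}, shortened at the cost of a worse constant.

\begin{lemma}
\label{lem:ring}
Alice can guarantee one eighth of the weight of any ring\/ $R$ of\/ $H$.
\end{lemma}

\begin{proof}
We may assume $w(R)>0$ and discard the vertices of weight zero.
Then $R$ consists of sets $N[x_1],\ldots,N[x_m]$ with $x_i\in X$, in this cyclic order.
If $m\leq 3$, Alice starts with the heaviest $x_i$.
So let $m\geq 4$.
Then $H\{R\}$ has no triangle, and hence each component of $G\setminus\bigcup_iN[x_i]$ is adjacent either to just one of the sets $N[x_i]$ or to two consecutive ones.
Let $Z_i$ be the union of $N[x_i]$ and the components adjacent to it alone.
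Let $Y_i$ be the union of the components adjacent to both $N[x_i]$ and $N[x_{i+1}]$, where $x_{m+1}=x_1$.

Number $V$ from $1$ to $|V|$ in the order $Z_1,Y_1,\ldots,Z_m,Y_m$, and let $Z_i$ receive the numbers $p_i,\ldots,q_i$.
Let $A_{ij}$ be the set of vertices lying cyclically after $Z_i$ and before $Z_j$, so that $A_{ii}=V\setminus Z_i$.
Then
\[
|A_{ij}|=\begin{cases}
p_j-q_i-1&\text{if }i<j,\\
p_j-q_i-1+|V|&\text{if }i\geq j.
\end{cases}
\]
Divide $x_1,\ldots,x_m$ into four classes by the parities of $p_i$ and $q_i$, and take a class $C$ with $w(C)\geq\frac14w(R)$.
Since $|V|$ is odd, one of the following holds:
\begin{enumerate}
\item[(a)] $|A_{ij}|$ is odd for all $x_i,x_j\in C$ with $i\geq j$;
\item[(b)] $|A_{ij}|$ is odd for all $x_i,x_j\in C$ with $i<j$.
\end{enumerate}

Alice starts at a vertex $x_s$ specified below.
Afterwards she takes a vertex of $C$ if she can, and otherwise a vertex with no untaken neighbor in $C$.
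If neither is possible, she is \emph{stuck}.
Until this happens, Bob gets no vertex of $C$, so if it never happens, she gets all of $C$.

Suppose that she gets stuck, and let $T$ be the set taken when this first happens.
Then $T$ avoids $N[C\setminus T]$ and $\emptyset\neq N(T)\subset N[C\setminus T]$.
So $C\setminus T\neq\emptyset$, and $T$ is the component of $G\setminus N[C\setminus T]$ containing $x_s$.
Let $x_i$ and $x_j$ be the first vertices of $C\setminus T$ met when going around the ring from $x_s$ backwards and forwards, respectively.
The set $A_{ij}$ contains $x_s$, is connected, avoids $N[C\setminus T]$, and has all its neighbors in $N[x_i]\cup N[x_j]$.
Hence $T=A_{ij}$.
As it is Alice's turn, $|A_{ij}|$ is even.

In case (a), choose $s=1$.
This forces $i\geq j$, so Alice is never stuck.
In case (b), choose $s$ so that each of $\{x_1,\ldots,x_s\}$ and $\{x_s,\ldots,x_m\}$ carries at least half of the weight of $C$.
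If she gets stuck, then $i<s<j$ is impossible, so one of these two sets is disjoint from $C\setminus T$.
Either way, she gets at least $\frac12w(C)\geq\frac18w(R)$.
\end{proof}

From now on, the weights are arbitrary again.

\begin{corollary}
\label{cor:sparse}
Every sparse set\/ $X\subset V$ satisfies\/ $w(X)\leq 1632D\alpha$.
\end{corollary}

\begin{proof}
Set the weights outside $X$ to zero, which does not increase $\alpha$.
By Lemma \ref{lem:stars} and Corollary \ref{cor:struct}, the graph $H$ has a split or a ring of weight at least $w(X)/(204D)$.
Apply Lemma \ref{lem:split} or Lemma \ref{lem:ring}.
\end{proof}

\subsection{A greedy strategy}

By the remarks after Theorem \ref{thm:mader}, we can fix an independent set $I$ with $w(I)\geq w(G)/d$ and an orientation of $G$ with all out-degrees less than $d$.
We select a set $S\subset I$ by a weighted variant of Dvořák's greedy procedure for dominating sets \cite{Dvo13}.
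Start with $S=\emptyset$ and scan $I$ in order of non-increasing weight.
If the current vertex $x$ is adjacent to an out-neighbor of a vertex already in $S$, choose one such out-neighbor and call it the \emph{guard} of $x$.
Otherwise, add $x$ to $S$.

\begin{lemma}
\label{lem:color}
The set\/ $S$ is a union of\/ $2dD$ sparse sets.
\end{lemma}

\begin{proof}
Number the out-neighbors of every vertex.
For $1\leq i<d$, obtain $H_i$ from $G$ by contracting into each $x\in S$ all vertices whose $i$th out-neighbor is $x$.
These stars are disjoint, as $S$ is independent.
By Lemma \ref{lem:stars}, any $m$ vertices of $H_i$ span at most $Dm$ edges.

Let $F$ be the graph on $S$ in which two vertices are adjacent if they have a common neighbor in $G$.
Suppose that $z$ is a common neighbor of $x,y\in S$, where $x$ was scanned first.
Since $y$ was added to $S$, the edge $xz$ is directed towards $x$.
So $xy$ is an edge of some $H_i$.
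Hence any $m\geq 1$ vertices of $F$ span fewer than $dDm$ edges, and every non-empty subgraph of $F$ has a vertex of degree less than $2dD$.
Thus $F$ is $2dD$-colorable, and its color classes are sparse in $G$.
\end{proof}

\begin{lemma}
\label{lem:greedy}
We have\/ $w(I)\leq 2\alpha+2d\,w(S)$.
\end{lemma}

\begin{proof}
Whenever a vertex of $I$ is available, Alice takes a heaviest available one.
We call her other moves \emph{waiting moves}, and we call a vertex of $I$ \emph{stolen} if Bob takes it in reply to a waiting move.
In a waiting move, Alice takes the guard of the most recently stolen vertex, provided that this guard exists and is untaken; it is then available.
Otherwise she takes any available vertex.

We claim that at most two stolen vertices have the same guard $z$.
Consider the first such vertex and Alice's next waiting move, if there is one.
After that move, $z$ has been taken, so all its untaken neighbors are available.
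Bob may steal one of them in reply.
But Alice makes no further waiting move until all neighbors of $z$ in $I$ are gone, which proves the claim.

Each guard $z$ is an out-neighbor of a vertex of $S$ that is at least as heavy as every vertex guarded by $z$, namely of the first vertex added to $S$ with out-neighbor $z$.
A vertex of $S$ has at most $d-1$ out-neighbors.
Therefore the stolen vertices outside $S$ weigh at most $2(d-1)w(S)$, and all stolen vertices weigh at most $2d\,w(S)$.

Any other vertex $y\in I$ that Bob takes is his reply to Alice taking some $x\in I$.
As $I$ is independent, $y$ was already available when she chose $x$, so $w(y)\leq w(x)$.
Hence Alice gets at least half of the weight of $I$ that is not stolen.
\end{proof}

\subsection{Proof of Theorem \ref{thm:game}}

Lemma \ref{lem:color} and Corollary \ref{cor:sparse} give $w(S)\leq 3264\,dD^2\alpha$.
By the choice of $I$ and Lemma \ref{lem:greedy},
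\[
w(G)\leq d\,w(I)\leq 2d\alpha+2d^2w(S)\leq 6530\,d^3D^2\alpha.
\]
So the theorem holds with $c_n=1/(6530\,d^3D^2)$.
Since $d=O(n^2)$ and $D=O(n^4)$, we have $c_n=\Omega(n^{-14})$.\qed

\end{document}
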